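\documentclass[a4paper,12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\ep}{\hspace*{\fill}$\Box$}
\newcommand{\pr}{{\bf Proof. }}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\ca}{{\cal A}}
\newcommand{\cc}{{\cal C}}
\newcommand{\cd}{{\cal D}}
\newcommand{\ce}{{\cal E}}
\newcommand{\cg}{{\cal G}}
\newcommand{\cn}{{\cal N}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\comp}{\subset\subset}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rV}{\mathrm{V}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\Al}{[\mathrm{A}_\mathrm{l}]}
\newcommand{\Ag}{[\mathrm{A}_\mathrm{g}]}
\newcommand{\Ali}{[\mathrm{A}_\mathrm{l}^\infty]}
\newcommand{\Agi}{[\mathrm{A}_\mathrm{g}^\infty]}
\newcommand{\mom}[2]{\langle\xi^{#1},#2\rangle}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
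\newtheorem{thr}{\hspace*{-1.1mm}}[section]
\newcommand{\bt}{\begin{thr} {\bf Theorem. }}
\newcommand{\bp}{\begin{thr} {\bf Proposition. }}
\newcommand{\blem}{\begin{thr} {\bf Lemma. }}
\newcommand{\brem}{\begin{thr} {\bf Remark. }\rm}
\newcommand{\et}{\end{thr}}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\bf\Large A derivative-free description of the\\[1mm]
diffeomorphism invariant Colombeau algebra}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
{\sc Abstract.}
Grosser showed that negligibility in the diffeomorphism invariant Colombeau
algebra $\cg^d$ can be tested without derivatives. We prove that derivatives
can be removed from the entire definition of $\cg^d$: an arbitrary function,
measurable or not, determines an element of $\cg^d$ if and only if its
difference quotients along test functions with vanishing moments are moderate.
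As a consequence, the algebra defined by $x$-dependent test objects with
exactly vanishing moments, so far regarded as not invariant, is canonically
isomorphic to $\cg^d$. This extends Jel\'\i nek's theorem $\cg^2=\cg^d$.
We also find the negligibility criterion for test objects with locally
asymptotically vanishing moments and deduce that the corresponding algebra is a
differential algebra, which was left open by Grosser. Finally, on the remaining
algebras of his classification and on Colombeau's algebra $\cg^e$, no ring
homomorphism extends the pullback of distributions under a diffeomorphism which
is not locally affine.

2020 {\it Mathematics Subject Classification}. Primary 46F30; Secondary 46T20,
26E15.

{\it Key words and phrases}. Colombeau algebras, negligibility, finite
differences, smoothing in infinite dimensions, diffeomorphism invariance.
}

\section{Introduction}

The diffeomorphism invariant algebra $\cg^d=\ce_M^d/\cn^d$ of \cite{J1} and
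\cite{I} consists of classes of smooth functions $R(\vphi,x)$ of a test function
and a point. Moderateness and negligibility are both defined by estimates on all
derivatives. Grosser (\cite{II}, Theorem 13.1) proved that a moderate $R$ is
negligible as soon as its values satisfy a condition $(0^\circ)$, recalled in
section \ref{notation}. Thus $\cg^d$ embeds into the space of all functions
modulo those satisfying $(0^\circ)$. The criterion still presupposes smoothness
and moderateness, and it does not tell which functions occur.

The same paper compares eleven algebras lying between $\cg^d$ and Colombeau's
algebra $\cg^e$ of \cite{C}. It finds two diffeomorphism invariant Colombeau
algebras among them, $\cg^d$ and $\cg^2$. Six algebras are excluded because the
natural action of a diffeomorphism does not preserve their moderate
representatives. For one further type, $\Al$, it is left open whether the
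negligible functions are stable under differentiation. Jel\'\i nek \cite{J2}
later proved that $\cg^2=\cg^d$. His theorem is the closest earlier result to
ours that we know of.

Our main result, in section \ref{main}, determines the range of the embedding
given by Grosser's criterion. An arbitrary function agrees, up to an error
satisfying $(0^\circ)$, with an element of $\ce_M^d$ if and only if its finite
differences satisfy a condition $(\Delta)$. No regularity is assumed in either
variable, and only test functions with vanishing moments are inserted.
Section \ref{local} gives the negligibility criterion for type $\Al$, where
$(0^\circ)$ is not sufficient, and answers the open question affirmatively.
In section \ref{nogo} we prove that the non-invariance of $\cg^e$ is a property
of the algebra itself, regardless of representatives.

Section \ref{class} draws the consequences for the classification. One of the
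six excluded algebras turns out to be $\cg^d$, and the other five admit no
action of non-affine diffeomorphisms extending the one on distributions. So an
algebra of the list is diffeomorphism invariant precisely if its test objects
depend on $x$. The equality $\cg^2=\cg^d$ is recovered as a special case and is
not used in the proofs.

\section{Notation and some calculus}\label{notation}

We use the C-formalism and the smooth calculus of \cite{I}. Let
$\Om\subseteq\R^s$ be open, $I=(0,1]$ and $\cd=\cd(\R^s)$. Write
$\mom{\beta}{\vphi}=\int\xi^\beta\vphi(\xi)\,d\xi$. The affine space $\ca_q$
consists of all $\vphi\in\cd$ with integral $1$ and $\mom{\beta}{\vphi}=0$ for
$1\le|\beta|\le q$, and $\ca_{q0}$ is the linear space parallel to it. We set
\begin{gather*}
\ca_q^\eps=\{\vphi\in\ca_0:\ |\mom{\beta}{\vphi}|\le\eps^q
   \text{ for }1\le|\beta|\le q\},\\
E=\cd\times\R^s,\qquad E_q=\ca_q\times\R^s,\qquad E_{q0}=\ca_{q0}\times\R^s.
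\end{gather*}
All these spaces are regarded as real. Choose $\omega_{q\beta}\in\cd$ with
$\mom{\gamma}{\omega_{q\beta}}=\delta_{\beta\gamma}$ for
$|\beta|,|\gamma|\le q$. Then
$$\pi_q\vphi=\vphi-\sum_{|\beta|\le q}
   \big(\mom{\beta}{\vphi}-\delta_{\beta0}\big)\omega_{q\beta}$$
is a continuous affine retraction of $\cd$ onto $\ca_q$. We also write $\pi_q$
for $\pi_q\times\mathrm{id}:E\to E_q$.

Representatives are functions on
$U(\Om)=\{(\vphi,x)\in\ca_0\times\Om:\ x+\supp\vphi\subseteq\Om\}$.
Distributions and smooth functions are embedded by
$(\iota u)(\vphi,x)=\langle u,\vphi(\cdot-x)\rangle$ and
$(\sigma f)(\vphi,x)=f(x)$. With $S_\eps\vphi=\eps^{-s}\vphi(\cdot/\eps)$ we put
$R_\eps(\vphi,x)=R(S_\eps\vphi,x)$. For $\vphi$ in a bounded set and
$x\in K\comp\Om$ this is defined for small $\eps$. The symbol $\rmd$ denotes the
total differential, $\rmd_1$ the differential in $\vphi$, and
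$\rmd^kF(a)v^k$ stands for $\rmd^kF(a)(v,\dots,v)$.

An estimate for $\eps\to0$ is said to hold {\it b-uniformly} in certain variables
if it holds uniformly whenever they range over bounded sets. The constants and
the threshold for $\eps$ may depend on these sets, whereas the exponents may not.
Grosser's condition reads

\noindent$(0^\circ)$\quad
$\forall K\comp\Om\ \forall n\in\N\ \exists q\in\N$:
$$\sup_{x\in K}|R_\eps(\vphi,x)|=O(\eps^n)\qquad
  \text{b-uniformly in }\vphi\in\ca_q.$$
Let $\cn_0$ be the space of {\it all} functions $U(\Om)\to\C$ satisfying
$(0^\circ)$.

\subsection{The eleven types}

A test object is a smooth map $\phi:I\times\Om\to\ca_0$ such that each
$\pa_x^\alpha\phi$ is bounded on each set $I\times K$, $K\comp\Om$. In
\cite{II}, section 16, the symbols $\rc$, $\eps$, $\eps x$ indicate that $\phi$
is constant, depends only on $\eps$, or may depend on both variables. A second
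symbol specifies when $\phi$ has order $q$:
\begin{itemize}
\item $0$: always;
\item $\rV$: if $\phi$ takes its values in $\ca_q$;
\item $\rA$: if $\mom{\beta}{\phi}=O(\eps^q)$ for $1\le|\beta|\le q$.
\end{itemize}
For $x$-dependent test objects the last condition has four variants. It is
required uniformly on every compact set ($\Ag$), or only on the compact set $K$
on which $R$ is being tested ($\Al$). The types $\Agi$ and $\Ali$ require the
same of all $x$-derivatives. The other seven types are $[\eps x,0]$,
$[\eps x,\rV]$, $[\eps,0]$, $[\eps,\rA]$, $[\eps,\rV]$, $[\rc,0]$ and
$[\rc,\rV]$.

A smooth $R$ belongs to $\ce_M[X]$ if for all $K$ and $\alpha$ there is an $N$
such that
$$\sup_{x\in K}\big|\pa^\alpha\big(R_\eps(\phi(\eps,x),x)\big)\big|
   =O(\eps^{-N})$$
for all $\phi$ of type $[X]$ and order $N$. It belongs to $\cn[X]$ if for all
$K,\alpha,n$ there is a $q$ such that the same expression is $O(\eps^n)$ for all
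$\phi$ of type $[X]$ and order $q$. One sets $\cg[X]=\ce_M[X]/\cn[X]$. For the
types $[\eps x,0]$, $[\eps,0]$, $[\rc,0]$ the ideal is instead the intersection
of $\ce_M[X]$ with $\cn[\eps x,\rV]$, $\cn[\eps,\rA]$, $\cn[\rc,\rV]$,
respectively. Then $\cg^d=\cg[\eps x,0]$, and $\cg[\eps,\rA]$ is the algebra of
\cite{CM}. The algebra $\cg^e=\ce^e_M/\cn^e$ is defined like $\cg[\rc,\rV]$, but
with smoothness required only in $x$.

We shall use the following results of \cite{II}, sections 16 and 17.
\begin{itemize}
\item[(F1)] The types $\Ag$, $\Agi$, $\Ali$ define the same spaces $\ce_M^2$ and
$\cn^2$, with quotient $\cg^2$. Moreover, $\ce_M\Al=\ce_M^2$ and
$\ce_M^d\subseteq\ce_M^2\subseteq\ce_M[\eps x,\rV]$.
\item[(F2)] All spaces $\ce_M[X]$, and all $\cn[X]$ with $[X]\ne\Al$, are stable
under the $\pa_i$. For $[X]\neq\Al$ the embeddings $\iota$ and $\sigma$ into
$\cg[X]$ agree on $\cc^\infty(\Om)$. The same holds in $\cg^e$.
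\item[(F3)] A diffeomorphism $\mu$ induces a map $\hat\mu$ on representatives
which extends the pullback $\mu^*$ of distributions. It preserves moderateness
and negligibility for $\cg^d$, $\cg^2$ and $\cg\Al$.
\item[(F4)] For each of the five types with first symbol $\eps$ or $\rc$ there are
canonical homomorphisms $\cg[\eps,0]\to\cg[X]\to\cg^e$ commuting with $\iota$.
\end{itemize}

\subsection{Three standard tools}

First, if $K$ lies in the interior of $L\comp\Om$, the interpolation inequality
going back to Landau \cite{L} gives
\begin{equation}\label{landau}
\sup_K|\pa^\alpha u|^2\le C\,\sup_L|u|\cdot
   \max_{|\beta|\le2|\alpha|}\sup_L|\pa^\beta u|
   \qquad(u\in\cc^\infty(\Om)).
\end{equation}

Second, for $\Delta_hF(a)=F(a+h)-F(a)$ and smooth $F$ we have
\begin{equation}\label{diff}
\Delta_h^kF(a)=\int_{[0,1]^k}\rmd^kF\big(a+(t_1+\dots+t_k)h\big)h^k\,dt .
\end{equation}

Third, test objects can be {\it glued} from sequences, as in \cite{I}, section
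10. Let $\eps_j\in I$ satisfy $\eps_{j+1}<\eps_j/4$, and let $(\phi_j)$ be
bounded in $\cc^\infty(\Om,\ca_0)$. Choose $\vphi_*\in\ca_q$ and
$\gamma\in\cd((\frac12,2))$ with $\gamma(1)=1$. Then
$$\phi(\eps,x)=\vphi_*+\sum_j\gamma(\eps/\eps_j)\,(\phi_j(x)-\vphi_*)$$
is a test object with $\phi(\eps_j,\cdot)=\phi_j$. If the moments of $\phi_j$ of
orders $1,\dots,q$ vanish, or are $O(\eps_j^q)$ in one of the senses above, then
$\phi$ is of the corresponding type and of order $q$.

The next lemma is a variant of \cite{J1}, Theorem 17, and \cite{II}, Theorem
17.4. We include a short proof.

\blem\label{differentials}
Let $K\comp\Om$ and $k\in\N_0$.
\begin{itemize}
\item[(i)] If $R\in\ce_M[\eps x,\rV]$, there is an $N$ such that
$\rmd^kR_\eps(\vphi,x)v^k=O(\eps^{-N})$, b-uniformly in $x\in K$,
$\vphi\in\ca_N$ and $v\in E_{N0}$.
\item[(ii)] If $R\in\ce_M^2$, there is an $N$ such that the same estimate holds
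b-uniformly in $x\in K$, $\vphi\in\ca_N^\eps$ and $v\in E_{00}$.
\end{itemize}
\et
\pr
(i) Choose $N$ according to the moderateness of $R$, for $K$ and all
$|\alpha|=k$. It suffices to prove the estimate along sequences $\eps_j$ with
$\eps_{j+1}<\eps_j/4$, points $x^j\in K$, and bounded sequences $\vphi_j\in\ca_N$,
$v_j=(\psi_j,y^j)\in E_{N0}$. For $t\in\{1,\dots,k+1\}$, glue the maps
$$\phi_j(x)=\vphi_j+t^{-1}(x_1-x_1^j)\psi_j .$$
Differentiate $R_{\eps_j}(\phi_j(x),x)$ at $x^j$, $k$ times in the direction
$y^j(t)=(t,y^j_2,\dots,y^j_s)$. This gives
$$\rmd^kR_{\eps_j}(\vphi_j,x^j)\big(\psi_j,y^j(t)\big)^k=O(\eps_j^{-N}).$$
The left-hand side is a polynomial of degree at most $k$ in $t$. By Lagrange
interpolation the estimate also holds for $t=y_1^j$.

(ii) Apply the same argument to $\eps_j^Nv_j$. The glued test objects are of type
$\Agi$ and order $N$, and we obtain the assertion with $(k+1)N$ in place of $N$.
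\ep

By polarization, (ii) also controls all mixed derivatives
$\pa^\alpha\rmd_1^kR_\eps$. We next record that Grosser's proof of his criterion
works under weaker moderateness hypotheses.

\bp\label{criterion}
We have $\cn[\eps x,\rV]=\ce_M[\eps x,\rV]\cap\cn_0$ and
$\cn^2=\ce_M^2\cap\cn_0$. In particular, $\cn^d=\ce_M^d\cap\cn_0$.
\et
\pr
Negligible functions are moderate of the same type. They satisfy $(0^\circ)$, as
one sees by gluing bounded sequences in $\ca_q$.

Conversely, let $R\in\cn_0$ be moderate of type $[\eps x,\rV]$ or $\Agi$. By
(\ref{landau}) it suffices to show, given $L\comp\Om$ and $n$, that
$R_\eps(\phi(\eps,x),x)=O(\eps^n)$ on $L$ for all $\phi$ of that type and of
sufficiently large order $q$. For type $[\eps x,\rV]$ this is $(0^\circ)$.

For type $\Agi$, take $N$ from \ref{differentials}(ii) for $L$ and $k=1$, and let
$q>N$. The function $\eps^{-q}(\phi-\pi_q\phi)$ is bounded on $I\times L$, and for
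small $\eps$ the segment from $\phi(\eps,x)$ to $\pi_q\phi(\eps,x)$ lies in
$\ca_N^\eps$. Hence
$$R_\eps(\phi(\eps,x),x)=R_\eps(\pi_q\phi(\eps,x),x)+O(\eps^{q-N}),$$
and $(0^\circ)$ applies.
\ep

\section{A condition on differences which characterizes $\cg^d$}\label{main}

\bt\label{thmain}
For an arbitrary function $R:U(\Om)\to\C$ the following conditions are
equivalent:

\noindent$(\mathrm{M})$\quad There exists $G\in\ce_M^d(\Om)$ such that $R-G$
satisfies $(0^\circ)$.

\noindent$(\Delta)$\quad
$\forall K\comp\Om\ \forall k\in\N_0\ \exists N\in\N\ \forall m\in\N\
\exists q\in\N$:
$$\eps^{-km}\,\Delta^k_{\eps^mv}R_\eps(\vphi,x)=O(\eps^{-N})$$
b-uniformly in $x\in K$, $\vphi\in\ca_q$ and $v\in E_{q0}$.

\noindent
The functions satisfying $(\Delta)$ form an algebra $\ce_\Delta$ which contains
$\ce_M[\eps x,\rV]$ and has $\cn_0$ as an ideal. The inclusion
$\ce_M^d\subseteq\ce_\Delta$ induces an isomorphism
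$$\cg^d(\Om)\cong\ce_\Delta/\cn_0 .$$
\et

We first dispose of the easy parts. By (\ref{diff}) and \ref{differentials}(i),
applied on a compact neighborhood of $K$, we have
$\ce_M^d\subseteq\ce_M[\eps x,\rV]\subseteq\ce_\Delta$. Taking $n\ge km$ in
$(0^\circ)$ shows that $\cn_0\subseteq\ce_\Delta$. Hence $(\mathrm{M})$ implies
$(\Delta)$. The case $k=0$ of $(\Delta)$ gives
$\ce_\Delta\cdot\cn_0\subseteq\cn_0$. Once the converse implication is proved, we
know that $\ce_\Delta=\ce_M^d+\cn_0$, and the remaining assertions follow from
$\ce_M^d\cap\cn_0=\cn^d$.

There are two obstacles to the converse. The exponents in the definition of
$\ce_M^d$ must not depend on the bounded set of test functions. Also, $(\Delta)$
need not control more than finitely many orders of differences on any one space
$\ca_q$. We shall regularize on each $\ca_q$ separately, with exponents
independent of $q$, and then sum the successive corrections. Convolution in
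finitely many coordinates followed by a partition of unity is a classical device
of smooth approximation (cf.\ \cite{DGZ}), and the summation is modelled on
Borel's lemma.

\subsection{A smoothing lemma}

Fix positive integers $N_0\le N_1\le\dots$, and put
$$M_l=N_l+l(N_1+l),\qquad m_r=N_1+r\big(N_0+(N_1+r)(r+1)\big).$$
Fix also $\chi\in\cc^\infty(\R)$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on
$[2,\infty)$. It is essential in the following lemma that $M_l$ does not depend
on $r$.

\blem\label{smoothing}
Let $r\in\N$, and let $F_\eps:E\to\C$ $(\eps\in I)$ be arbitrary functions with
\begin{equation}\label{hyp}
\Delta^k_{\eps^mv}F_\eps(a)=O(\eps^{km-N_k})
\end{equation}
b-uniformly in $a,v\in E$, for all integers $0\le k\le r$ and $1\le m\le m_r$.
Then there are smooth functions $G_\eps:E\to\C$ such that, b-uniformly in $a,v$,
\begin{equation}\label{concl}
G_\eps(a)-F_\eps(a)=O(\eps^r),\qquad
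\rmd^lG_\eps(a)v^l=O(\eps^{-M_l})\quad(l\in\N_0).
\end{equation}
\et
\pr
In steps 1--4 we prove the lemma with $E$ replaced by the Fr\'echet space
${\bf s}$ of rapidly decreasing real sequences. Its topology is given by the norms
$\|a\|_p^2=\sum_{i\ge1}i^{2p}a_i^2$. Write $b=N_1+r$.

1. {\it Local uniformity.} For every $a^0\in{\bf s}$ there is a $p\in\N$ such
that, for $k\le r$ and $m\le m_r$,
\begin{equation}\label{loc}
|\Delta^k_{\eps^mv}F_\eps(a)|\le p\,\eps^{km-N_k}\qquad\text{whenever }
\eps,\ \|a-a^0\|_p,\ \|v\|_p\le1/p .
\end{equation}
Otherwise we could choose a violation $(\eps_p,a^p,v^p)$ for each $p$, with the
same $(k,m)$ for infinitely many $p$. Since $\eps_p\to0$, $a^p\to a^0$ and
$v^p\to0$, this would contradict (\ref{hyp}).

Fix $a^0$ and $p$, and let $V=\{a:\|a-a^0\|_p<1/(2p)\}$. In steps 2 and 3 the
estimates are b-uniform in $a\in V$ and in $v$, and by homogeneity we may assume
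$\|v\|_p\le1/p$. All points at which $F_\eps$ is evaluated there differ from $a$
by $O(\eps)$ in the norm $\|\cdot\|_p$. So (\ref{loc}) applies to them for small
$\eps$.

2. {\it Convolution.} Let $D=\lceil1/\eps\rceil$, and let $\Pi$ be the projection
of ${\bf s}$ onto the span $\R^D$ of the first $D$ unit vectors. For small $\eps$,
$$\|a-\Pi a\|_p\le\eps^{b+1}\|a\|_{p+b+1}\le\eps^b/p .$$
Let $c\mapsto c^\sharp$ denote rounding to a cubic lattice in $\R^D$ so fine that
$\|c^\sharp-c\|_p\le\eps^{m_r}/p$. The step function
$F_\eps^\sharp(c)=F_\eps(c^\sharp)$ is measurable and locally bounded on $\R^D$.
At the points in question, (\ref{loc}) with $k=0$ and $k=1$ gives
\begin{equation}\label{round}
F_\eps^\sharp=O(\eps^{-N_0}),\qquad F_\eps^\sharp-F_\eps=O(\eps^{m_r-N_1}).
\end{equation}
Choose $w\in\cd((-1,1))$ with $w\ge0$ and $\int w=1$, and set
\begin{gather*}
\delta_i=\frac{\eps^b}{2p\,i^{p+1}},\qquad
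w_\eps(z)=\prod_{i=1}^D\delta_i^{-1}w(z_i/\delta_i),\\
H_\eps(a)=\int_{\R^D}F_\eps^\sharp(\Pi a+z)\,w_\eps(z)\,dz .
\end{gather*}
Each $H_\eps$ is a smooth function of the first $D$ coordinates. On
$\supp w_\eps$ we have $\|z\|_p\le\eps^b/p$. Using (\ref{round}), and using
(\ref{loc}) twice with $k=1$ and $m=b$, we find
$$H_\eps(a)-F_\eps(a)=O(\eps^{b-N_1})=O(\eps^r).$$

3. {\it Differentials.} For a multi-index $\gamma$ of length $l$,
$$\|\pa^\gamma w_\eps\|_{L^1}
 =\prod_i\delta_i^{-\gamma_i}\|w^{(\gamma_i)}\|_{L^1}
 \le C_l\prod_i\delta_i^{-\gamma_i}.$$
Here $C_l$ does not depend on $D$, because at most $l$ of the norms
$\|w^{(\gamma_i)}\|_{L^1}$ differ from $1$. Moreover,
$\sum_i|v_i|/\delta_i\le4p\,\eps^{-b}\|v\|_{p+2}$. Differentiating the kernel, we
obtain
\begin{equation}\label{crude}
\rmd^lH_\eps(a)v^l=O(\eps^{-N_0-bl})\qquad(l\in\N_0).
\end{equation}
The same holds at points within distance $O(\eps)$ of $a$. For $l=0$ and for
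$l>r$ we have $N_0+bl\le M_l$, as required.

For $1\le l\le r$, put $m=N_0+b(l+1)$, so that $lm\le m_r-N_1$. By (\ref{round})
and (\ref{loc}),
$$\Delta^l_{\eps^mv}H_\eps(a)
 =\int\Delta^l_{\eps^m\Pi v}F_\eps^\sharp(\Pi a+z)\,w_\eps(z)\,dz
 =O(\eps^{lm-N_l}).$$
On the other hand, (\ref{diff}) and (\ref{crude}) for $l+1$ show that
$$\eps^{-lm}\Delta^l_{\eps^mv}H_\eps(a)-\rmd^lH_\eps(a)v^l
 =O(\eps^{m-N_0-b(l+1)})=O(1).$$
Thus $\rmd^lH_\eps(a)v^l=O(\eps^{-N_l})$, and $H_\eps$ satisfies (\ref{concl}) on
$V$.

4. {\it Partition of unity.} The function
$\beta=\chi(16p^2\|\cdot-a^0\|_p^2)$ is smooth, equals $1$ near $a^0$, and has its
support in $V$. Its differentials are b-uniformly bounded. As ${\bf s}$ is
separable, there are countably many such functions $\beta_i$ for which the
interiors of the sets $\{\beta_i=1\}$ cover ${\bf s}$. Let $H^i_\eps$ be the
corresponding functions from step 2, and put
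$$\theta_i=\beta_i\prod_{j<i}(1-\beta_j),\qquad
  G_\eps=\sum_i\theta_iH^i_\eps .$$
Bounded subsets of ${\bf s}$ are relatively compact. Hence each of them has a
neighborhood on which almost all $\theta_i$ vanish. Since $\sum\theta_i=1$ and
$(M_l)$ is increasing, Leibniz' rule yields (\ref{concl}).

5. {\it Passage to $E$.} By Hermite expansion, ${\cal S}(\R^s)\times\R^s$ is
isomorphic to ${\bf s}$. Choose $\kappa_i\in\cd$ with $\kappa_i(\xi)=1$ for
$|\xi|\le i$ and $\kappa_i(\xi)=0$ for $|\xi|\ge i+1$. The maps
$\Lambda_i(\vphi,x)=(\kappa_i\vphi,x)$ are continuous and linear from
${\cal S}(\R^s)\times\R^s$ into $E$, and
$\Lambda_i\Lambda_{i-1}=\Lambda_{i-1}$. Apply steps 1--4 to
$F_\eps\circ\Lambda_i$ to obtain $G_\eps^i$. On $E$ define
$$G_\eps=G^1_\eps+\sum_{i\ge2}\big(G^i_\eps-G^i_\eps\circ\Lambda_{i-1}\big).$$
On the subspace where $\supp\vphi\subseteq\{|\xi|\le i_0\}$, the terms with
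$i>i_0$ vanish identically. Every bounded set lies in such a subspace, and so does
every smooth curve locally. Thus $G_\eps$ is smooth and satisfies the second
estimate in (\ref{concl}). Up to $O(\eps^r)$, the sum on that subspace equals
$$F_\eps\circ\Lambda_1+\sum_{i=2}^{i_0}
  (F_\eps\circ\Lambda_i-F_\eps\circ\Lambda_{i-1})=F_\eps .$$
This is the first estimate.
\ep

\subsection{Proof of $(\Delta)\Rightarrow(\mathrm{M})$}

Let $R$ satisfy $(\Delta)$, and extend it by zero to $E_0$.

1. {\it Localization in $x$.} Choose $\zeta_i\in\cd(\Om)$ with locally finite
supports and $\sum\zeta_i^2=1$. If $G_i$ is as in $(\mathrm{M})$ for $\zeta_iR$,
then $\sum\zeta_iG_i$ is as in $(\mathrm{M})$ for $R$. So we fix
$\zeta\in\cd(\Om)$ and consider $F_\eps=\zeta R_\eps$ on $E_0$. We have
$$\Delta_h^kF_\eps(a)=\sum_{i=0}^k\binom ki
  \Delta_h^i\zeta\big(a+(k-i)h\big)\,\Delta_h^{k-i}R_\eps(a).$$
Apply $(\Delta)$ on a compact neighborhood of $\supp\zeta$. This gives integers
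$N_0\le N_1\le\dots$ such that for all $k$ and $m$ there is a $q$ for which
(\ref{hyp}) holds b-uniformly in $a\in E_q$, $v\in E_{q0}$. Let $M_l$ and $m_r$ be
defined from these $N_k$. Choose positive integers $q_1<q_2<\dots$ such that $q_r$
serves for all $k\le r$ and $m\le m_r$.

2. {\it Summation over $r$.} Lemma \ref{smoothing} applies to
$F_\eps\circ\pi_{q_r}$. It yields smooth functions $G^r_\eps$ on $E$ with
$$G^r_\eps=F_\eps\circ\pi_{q_r}+O(\eps^r),\qquad
  \rmd^lG^r_\eps(a)v^l=O(\eps^{-M_l}),$$
b-uniformly. For $r\ge2$ set
$$H^r_\eps=G^r_\eps-G^{r-1}_\eps\circ\pi_{q_r},\qquad
  \chi_r(\vphi)=\chi\Big(r\sum_{1\le|\beta|\le r}|\mom{\beta}{\vphi}|^2\Big).$$
Since $\pi_{q_{r-1}}\circ\pi_{q_r}=\pi_{q_r}$, we have $H^r_\eps=O(\eps^{r-1})$
b-uniformly on all of $E$.

A bounded set $B\subseteq\ca_0$ meets only finitely many of the supports of the
$\chi_r$. Otherwise, by compactness, its closure would contain some
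$\vphi\in\ca_0$ with all moments of positive order equal to zero. The Fourier
transform of $\vphi$ would be the constant $1$, which is impossible. Therefore
$$G_\eps=G^1_\eps+\sum_{r\ge2}\chi_rH^r_\eps$$
is smooth on $E_0$, and
\begin{equation}\label{G1}
\rmd^lG_\eps(a)v^l=O(\eps^{-M_l})\qquad
\text{b-uniformly in }a\in E_0,\ v\in E_{00}.
\end{equation}
On $E_{q_r}$ we have $\chi_i=1$ and $\pi_{q_i}=\mathrm{id}$ for $i\le r$. So the
terms up to index $r$ add up to $G^r_\eps$ there. The later terms are
$O(\eps^r)$, and on a bounded set there are only finitely many. Hence
\begin{equation}\label{G2}
G_\eps-F_\eps=O(\eps^r)\qquad\text{b-uniformly on }E_{q_r}.
\end{equation}

3. {\it Removing the parameter $\eps$.} The function
$\rho(\vphi)=\|\vphi\|_{L^2}^{-2/s}$ is smooth on $\ca_0$ and satisfies
$\rho(S_t\vphi)=t\rho(\vphi)$. On bounded subsets of $\ca_0$ it stays in a compact
subset of $(0,\infty)$, and its differentials are b-uniformly bounded. Choose
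$\lambda\in\cd((0,\infty))$ with $\sum_{j\in\mathbb Z}\lambda(2^jt)=1$ for $t>0$.
Define
$$\tilde G(\vphi,x)=\sum_{j\ge0}\lambda\big(2^j\rho(\vphi)\big)\,
   G_{2^{-j}}(S_{2^j}\vphi,x).$$
The sum is finite on bounded sets, so $\tilde G$ is smooth on $E_0$. With
$t_j=2^j\eps$,
$$\tilde G(S_\eps\vphi,x)=\sum_{j\ge0}\lambda\big(t_j\rho(\vphi)\big)\,
   G_{\eps/t_j}(S_{t_j}\vphi,x).$$
If $\vphi$ ranges over a bounded set, only those $j$ contribute for which $t_j$
lies in a fixed compact interval $J\subseteq(0,\infty)$. Their number is bounded,
and for small $\eps$ the weights $\lambda(t_j\rho(\vphi))$ add up to $1$. The
linear maps $S_t$, $t\in J$, are uniformly bounded on bounded sets and preserve
each $\ca_q$. Furthermore, $F_{\eps/t}(S_t\vphi,x)=F_\eps(\vphi,x)$.

It follows that (\ref{G1}) and (\ref{G2}) hold with $\tilde G(S_\eps\vphi,x)$ in
place of $G_\eps(\vphi,x)$. By polarization and the chain rule, (\ref{G1}) implies
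that the restriction of $\tilde G$ to $U(\Om)$ lies in $\ce_M^d$. By (\ref{G2}),
$\tilde G-\zeta R\in\cn_0$. This completes the proof of Theorem \ref{thmain}.
\ep

\brem
No finite number of orders $k$ suffices in $(\Delta)$. On $\Om=\R^s$, the function
$|x_1|^{k+1/2}$ satisfies the estimates up to order $k$ and violates the one of
order $k+1$. The uniformity in $\vphi$ cannot be dropped from $(0^\circ)$ either,
by the counterexamples of \cite{II}, section 15.
\et

\section{Negligibility for test objects of type $\Al$}\label{local}

For type $\Al$ condition $(0^\circ)$ does not imply negligibility, and no
description of $\cn\Al$ by differentials was available in \cite{II}. We show that
derivatives in $x$ can still be omitted, whereas every differential in $\vphi$ is
needed. For $k\in\N_0$ consider the condition

\noindent$(0_k)$\quad $\forall K\comp\Om\ \forall n\in\N\ \exists q\in\N$:
$$\rmd_1^kR_\eps(\vphi,x)\psi^k=O(\eps^n)$$
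b-uniformly in $x\in K$, $\vphi\in\ca_q^\eps$ and $\psi\in\ca_{00}$.

\noindent
Note that the moments of positive order of the direction $\psi$ are unrestricted.

\bt\label{thlocal}
A function $R\in\ce_M\Al$ belongs to $\cn\Al$ if and only if it satisfies $(0_k)$
for every $k\in\N_0$. None of these conditions follows from the others. The ideal
$\cn\Al$ is stable under $\pa_1,\dots,\pa_s$.
\et
\pr
By (F1), $R\in\ce_M^2$. Apply (\ref{landau}) to
$x\mapsto\rmd_1^kR_\eps(\vphi,x)\psi^k$ and use \ref{differentials}(ii). This
shows:
\begin{equation}\label{xfree}
\text{if $R$ satisfies $(0_k)$, then so does every $\pa^\alpha R$.}
\end{equation}
Together with (F2), this reduces the last assertion to the first. The second one
holds because $\langle\xi_1,\vphi\rangle^k$ is moderate and satisfies $(0_l)$
precisely for $l\ne k$.

Suppose that all $(0_k)$ hold, and let $\phi$ be of type $\Al$ and order $q+1$ on
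$K$. For $x\in K$ and small $\eps$ we have $\phi(\eps,x)\in\ca_q^\eps$, and each
derivative $\pa_x^\gamma\phi(\eps,x)$, $\gamma\neq0$, stays in a bounded subset of
$\ca_{00}$. The chain rule, polarization and (\ref{xfree}) give $R\in\cn\Al$.

Conversely, let $R\in\cn\Al$. Assume that some $(0_k)$ fails, and take $k$
minimal. Fix $K$ and $n$ for which it fails. We shall test $R$ on a countable
compact set $K'$. On such a set a test object can have small moments while the
moments of its derivative are comparatively large.

1. {\it Choice of sequences.} For each $q$ there is a bounded sequence of data
$(\eps,\vphi,\psi,x)$ with $\eps\to0$, $\vphi\in\ca_q^\eps$, $\psi\in\ca_{00}$,
$x\in K$ and $|\rmd_1^kR_\eps(\vphi,x)\psi^k|\ge2\eps^n$. We may assume that $x$
converges to some $z_q\in K$.

Let $L\comp\Om$ be a neighborhood of $K$. Take $N$ from \ref{differentials}(ii)
for $L$ and $k+1$, and set $M=N+n+1$. For $q\ge M$, moving $x$ by at most
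$2\eps^M$ changes $\rmd_1^kR_\eps(\vphi,x)\psi^k$ by $O(\eps^{n+1})$. Whenever
$|x-z_q|<\eps^M$, we replace $x$ by $z_q+\eps^Me_1$. After discarding finitely
many terms, the $q$-th sequence satisfies
\begin{equation}\label{bad}
x\in L,\qquad x\to z_q,\qquad|x-z_q|\ge\eps^M,\qquad
|\rmd_1^kR_\eps(\vphi,x)\psi^k|\ge\eps^n .
\end{equation}
Choose an infinite set $Q$ of integers $q\ge M$ along which $(z_q)$ converges and
is either constant, or injective and different from its limit. Then every $z_q$,
$q\in Q$, is an isolated point of the compact set
$Z=\overline{\{z_q:q\in Q\}}$.

2. {\it Construction of $K'$.} Let $(q_j)$ be a sequence in $Q$ taking every value
infinitely often, and put $\eps_0=1$. At stage $j\ge1$, first choose
$\vartheta_j\in\cd(\Om)$ which equals $1$ near $z_{q_j}$ and vanishes at all other
points of $Z\cup\{x^1,\dots,x^{j-1}\}$. Then choose a term
$(\eps_j,\vphi_j,\psi_j,x^j)$ of the $q_j$-th sequence so far out that
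$\vartheta_j=1$ near $x^j$ and
$$\eps_j<\eps_{j-1}/4,\qquad\eps_j\|\vartheta_j\|_{\cc^j}\le1,\qquad
  |x^j-z_{q_j}|\le\eps_{j-1}^{\,j}.$$
The set $K'=Z\cup\{x^j:j\in\N\}$ is compact. The functions
$$f_j(x)=\eps_j\,\vartheta_j(x)\,|x-z_{q_j}|^2\,(x_1-x_1^j)$$
form a bounded sequence in $\cc^\infty(\R^s)$. Each $f_j$ vanishes on $Z$ and at
$x^1,\dots,x^j$. For $i>j$ we have
$|f_j(x^i)|\le C|x^i-z_{q_i}|\le C\eps_j^{\,j}$, with $C$ independent of $i$ and
$j$. Thus
\begin{equation}\label{fj}
\sup_{K'}|f_j|\le C\eps_j^{\,j},\qquad\pa_1f_j(x^j)\ge\eps_j^{2M+1}.
\end{equation}

3. {\it The test.} For $q\in Q$, glue the maps $\phi_j(x)=\vphi_j+f_j(x)\psi_j$
with $q_j=q$. By (\ref{fj}), the result is of type $\Al$ and order $q$ on $K'$.
Since $f_j(x^j)=0$, the chain rule gives
$$\pa_1^k\big(R_{\eps_j}(\phi_j(x),x)\big)\Big|_{x=x^j}
 =\big(\pa_1f_j(x^j)\big)^k\,\rmd_1^kR_{\eps_j}(\vphi_j,x^j)\psi_j^k+T_j .$$
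Here $T_j$ is a linear combination, with bounded coefficients, of the terms
$\pa_1^i\rmd_1^lR_{\eps_j}(\vphi_j,x^j)\psi_j^l$ with $l<k$ and $i\le k$.

Let $n'=n+k(2M+1)+1$. If $q\in Q$ is large enough, the left-hand side is
$O(\eps_j^{n'})$ because $R\in\cn\Al$. So is $T_j$, by the minimality of $k$ and
(\ref{xfree}). By (\ref{bad}) and (\ref{fj}), however, the first term on the right
has modulus at least $\eps_j^{n'-1}$. This is a contradiction.
\ep

\section{Non-existence of an action of diffeomorphisms on $\cg^e$}\label{nogo}

The examples in \cite{J1} and \cite{II}, 16.4, show that $\hat\mu$ does not
preserve certain spaces of representatives. They do not rule out that a
diffeomorphism acts on the quotient algebra in some other way. The next theorem
does. It assumes neither continuity nor compatibility with derivatives.

\bt\label{thnogo}
Let $\mu:\tilde\Om\to\Om$ be a diffeomorphism with $D^2\mu\not\equiv0$. There is
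no ring homomorphism $\Psi:\cg[\eps,0](\Om)\to\cg^e(\tilde\Om)$ with
$\Psi\circ\iota=\iota\circ\mu^*$ on $\cd'(\Om)$.
\et

The obstruction is a familiar example from the theory of integral closure: the
equation $c_1c_2=A_1c_1^2+A_2c_2^2$ has bounded solutions $A_1,A_2$, but in
general no solutions with controlled derivatives. We construct two polynomials in
embedded distributions which are constant in $x$ and which cease to be so after
the change of coordinates.

\subsection{Lacunary series}

Let $\lambda_j=2^{4^j}$, so that $\lambda_{j+1}=\lambda_j^4$. Let $f$ be a smooth
real function without critical points on an open subset of $\R^s$, and put
$$g(\eps,x,\xi)=\eps^{-1}\big(f(x+\eps\xi)-f(x)\big),\qquad
  g(0,x,\xi)=\nabla f(x)\cdot\xi .$$
For a bounded sequence $(a_j)$ and a fixed sign, the series
$u(t)=\sum_ja_je^{\pm i\lambda_jt}$ converges in $\cd'(\R)$. For $p\in\{1,2\}$
define
$$w_p^f(u)=\sum_{l=0}^p\binom pl(-\sigma f)^{p-l}\,
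   \iota\big(f^l\cdot(u\circ f)\big).$$
Then
\begin{equation}\label{series}
w_p^f(u)(S_\eps\vphi,x)=\sum_ja_je^{\pm i\lambda_jf(x)}
   \int(\eps g)^pe^{\pm i\lambda_j\eps g}\,\vphi(\xi)\,d\xi .
\end{equation}
The interval $(\eps^{-1/2},\eps^{-2})$ contains at most one $\lambda_j$. We call
the corresponding summand, if there is one, the {\it main term}. It is $O(1)$.

\blem\label{lac}
Let $\vphi=\phi(\eps)$, where $\phi$ is of type $[\eps,\rA]$ and order $q\ge1$.
The sum of all terms in (\ref{series}) other than the main term is
$O(\eps^{q/2})$, uniformly for $x$ in compact sets.
\et
\pr
Let $\lambda_j\le\eps^{-1/2}$. As a function of $\xi$, the expression
$(\eps g)^pe^{\pm i\lambda_j\eps g}$ vanishes at $0$, and its derivatives of order
$l$ are $O((\eps\lambda_j)^l)=O(\eps^{l/2})$. Taylor expansion to order $q$ shows
that the integral is $O(\eps^q)+O(\eps^{(q+1)/2})$. There are at most
$\eps^{-1/2}$ such indices $j$.

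Let $\lambda_j\ge\eps^{-2}$. The phase $g$ has bounded derivatives in $\xi$, and
$|\nabla_\xi g|$ is bounded away from zero. Integrating by parts $2q$ times, we
see that the integral is $O((\eps\lambda_j)^{-2q})=O(\lambda_j^{-q})$. These terms
add up to $O(\eps^{2q})$.
\ep

Let $(\nu_j)$ be a sequence of positive integers which takes every value
infinitely often. Put
$$u(t)=\sum_je^{i\lambda_jt},\qquad\bar u(t)=\sum_je^{-i\lambda_jt},\qquad
  u^\flat(t)=\sum_j\lambda_j^{-\nu_j}e^{i\lambda_jt},$$
$$W_1^f=\frac1{2i}\big(w_1^f(u)\,w_2^f(\bar u)-w_1^f(\bar u)\,w_2^f(u)\big),
  \qquad W_2^f=w_2^f(u^\flat)\,w_2^f(\bar u).$$
In each of these products the factors $e^{\pm i\lambda_jf(x)}$ of the main terms
cancel.

\subsection{Proof of Theorem \ref{thnogo}}

Some component of $\mu$ has a non-zero second derivative at some point $x^0$. To
simplify the notation, assume that it is $f=\mu_1$. Note that $f$ has no critical
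points.

1. {\it A relation in $\cg[\eps,0](\Om)$.} For the coordinate function $x_1$ on
$\R^s$ we have $g=\xi_1$, which does not depend on $x$. Let
$c_k(\vphi)=W_k^{x_1}(\vphi,0)$ for $k=1,2$. Then $W_k^{x_1}-c_k$ lies in
$\ce_M[\eps,0]$. By \ref{lac} it is $O(\eps^{q/2})$ on test objects of type
$[\eps,\rA]$ and order $q$. By (\ref{landau}), $[W_k^{x_1}]=[c_k]$ in
$\cg[\eps,0](\Om)$. Put
$$\tau(\vphi)=\exp(-\|\vphi\|_{L^2}^2),\qquad Y=|c_1|^4+|c_2|^4+\tau,\qquad
  A_k=c_1c_2\,\overline{c_k}^{\,2}/Y .$$
The $A_k$ are smooth, independent of $x$ and bounded by $1$. Hence they belong to
$\ce_M[\eps,0]$. Moreover,
$$|c_1c_2-A_1c_1^2-A_2c_2^2|=|c_1c_2|\,\tau/Y\le\tau^{1/2},$$
and $\tau(S_\eps\vphi)$ tends to zero faster than every power of $\eps$,
b-uniformly in $\vphi\in\ca_0$. So we have
$[c_1][c_2]=[A_1][c_1]^2+[A_2][c_2]^2$.

2. {\it The transformed relation.} Suppose that $\Psi$ exists. By (F2), the class
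$[W_k^{x_1}]$ is a polynomial with integer coefficients in embedded
distributions. Therefore $\Psi[W_k^{x_1}]=[W_k^f]$. If
$B_k\in\ce_M^e(\tilde\Om)$ represents $\Psi[A_k]$, then
\begin{equation}\label{rel}
W_1^fW_2^f-B_1(W_1^f)^2-B_2(W_2^f)^2\in\cn^e(\tilde\Om).
\end{equation}
Fix a closed ball $K\subseteq\tilde\Om$ centered at $x^0$. Choose $N$ such that,
for every $\vphi\in\ca_N$, the functions $B_k(S_\eps\vphi,\cdot)$ and their
gradients are $O(\eps^{-N})$ on $K$.

From now on, $\eps$ runs through the numbers $1/\lambda_j$ with $\nu_j=N$. Let
$\vphi\in\ca_q$ be real. The functions
$$h_p(\eps,x)=\int g^pe^{ig}\,\vphi(\xi)\,d\xi\qquad(p=1,2)$$
are smooth near $(0,x^0)$. By \ref{lac}, the values of $W_1^f$ and $W_2^f$ at
$(S_\eps\vphi,x)$ are, up to $O(\eps^{q/2})$,
$$\omega_1=\eps^3\,\mathrm{Im}(h_1\overline{h_2}),\qquad
  \omega_2=\eps^{N+4}|h_2|^2 .$$
Write $B_k$ for $B_k(S_\eps\vphi,x)$. By (\ref{rel}) we can fix $q\ge8N+20$ such
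that, for every real $\vphi\in\ca_q$,
\begin{equation}\label{rel2}
\omega_1\omega_2-B_1\omega_1^2-B_2\omega_2^2=O(\eps^{3N+10})\qquad\text{on }K.
\end{equation}

3. {\it Choice of $\vphi$.} Let $\eta=\nabla f(x^0)\neq0$. Choose a unit vector
$e$ with $\eta'=\pa_e\nabla f(x^0)\ne0$, and $\theta\in\R^s$ with
$\theta\cdot\eta\ne0$ and $\theta\cdot\eta'\ne0$. The functions $\xi^\alpha$,
$\xi^\alpha\cos(\eta\cdot\xi)$ and $\xi^\alpha\sin(\eta\cdot\xi)$,
$\alpha\in\N_0^s$, are linearly independent. So there is a real $\vphi\in\ca_q$
with
$$\int\xi_ke^{i\eta\cdot\xi}\vphi\,d\xi=0,\qquad
  \int\xi_k\xi_le^{i\eta\cdot\xi}\vphi\,d\xi=\theta_k\theta_l\qquad
  (1\le k,l\le s).$$
At $(\eps,x)=(0,x^0)$ we obtain $h_1=0$, $h_2=(\theta\cdot\eta)^2\neq0$ and
$$\pa_eh_1=\int(\eta'\cdot\xi)(1+i\eta\cdot\xi)e^{i\eta\cdot\xi}\vphi\,d\xi
  =i(\theta\cdot\eta')(\theta\cdot\eta).$$
Thus $z=\mathrm{Im}(h_1/h_2)$ is a smooth real function near $(0,x^0)$ with
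$z(0,x^0)=0$ and $\pa_ez(0,x^0)\ne0$. By the implicit function theorem there are
points $x_\eps\to x^0$ with $z(\eps,x_\eps)=0$.

4. {\it The contradiction.} Put $y=\omega_1/\omega_2=\eps^{-N-1}z$. Dividing
(\ref{rel2}) by $\omega_2^2$ gives, uniformly near $x^0$,
\begin{equation}\label{rel3}
y=B_1y^2+B_2+O(\eps^{N+2}).
\end{equation}
At $x_\eps$ we have $y=0$, hence $B_2=O(\eps^{N+2})$. By the bound on its
gradient, $B_2=O(\eps^{N+2})$ also at $x'_\eps=x_\eps+\eps^{2N+2}e$. At $x'_\eps$,
the modulus of $y$ lies between two positive multiples of $\eps^{N+1}$, so that
$B_1y^2=O(\eps^{N+2})$. Now (\ref{rel3}) gives $y=O(\eps^{N+2})$ at $x'_\eps$,
contrary to the lower bound.
\ep

\section{Classification of the algebras between $\cg^d$ and $\cg^e$}\label{class}

\bt\label{thclass}
Let $\Om\subseteq\R^s$ be open and non-empty.
\begin{itemize}
\item[(i)] If $[X]$ is one of $\Ag$, $\Agi$, $\Ali$, $[\eps x,\rV]$, the canonical
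map $\cg^d(\Om)\to\cg[X](\Om)$ is an isomorphism of differential algebras. In
particular, diffeomorphisms act functorially on $\cg[\eps x,\rV]$, extending their
action on distributions.
\item[(ii)] $\cg\Al$ is a diffeomorphism invariant differential algebra, and
$\cg^d$ is a proper quotient of it.
\item[(iii)] Let $\cg$ be $\cg^e$ or one of the five algebras with first symbol
$\eps$ or $\rc$. Let $\mu:\tilde\Om\to\Om$ be a diffeomorphism of connected open
sets. A ring homomorphism $\cg(\Om)\to\cg(\tilde\Om)$ extending $\mu^*$ exists if
and only if $\mu$ is affine.
\end{itemize}
\et
\pr
(i) Let $R\in\ce_M[X]$. By (F1) and Theorem \ref{thmain} there is a
$G\in\ce_M^d\subseteq\ce_M[X]$ with $R-G\in\cn_0$. By \ref{criterion},
$R-G\in\cn[X]$, so the map is surjective. Again by \ref{criterion},
$\ce_M^d\cap\cn[X]=\ce_M^d\cap\cn_0=\cn^d$, so it is injective. It commutes with
$\iota$ and the $\pa_i$, and it transports the action of diffeomorphisms on
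$\cg^d$ to $\cg[X]$.

(ii) The first assertion follows from Theorem \ref{thlocal}, (F2) and (F3). By
(F1) and (i), $\cg\Al$ maps onto $\cg^2\cong\cg^d$. The kernel contains the
non-zero class of $\langle\xi_1,\vphi\rangle$.

(iii) Suppose that $\mu$ is not affine. Composing a homomorphism as in (iii) with
the maps of (F4) would contradict Theorem \ref{thnogo}. If $\mu$ is affine with
linear part $T$, then
$(\hat\mu R)(\vphi,x)=R(|\det T|^{-1}\vphi\circ T^{-1},\mu x)$. This substitution
in $\vphi$ commutes with $S_\eps$ and preserves the type and order of the test
objects concerned. So $\hat\mu$ passes to the quotient.
\ep

Part (i) is consistent with \cite{II}, 16.4(ii). The function
$R_1=\langle\xi,\vphi\rangle\exp(\|\vphi\|_{L^2}^2)$ considered there is moderate
of type $[\eps x,\rV]$, and its transform is not. But $R_1$ represents zero.
Theorem \ref{thmain} provides every class with a representative in $\ce_M^d$, and
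$\hat\mu$ is to be applied to that representative.

\section{Concluding remarks}

Smooth dependence on the test function is generally regarded as indispensable for
a diffeomorphism invariant theory (\cite{II}, section 16.1; \cite{GN}, section 2).
Theorem \ref{thmain} shows that it need not be assumed. The algebra $\cg^d$ can be
defined from the spaces $\ca_q$, bounded sets and finite differences alone, and
smooth representatives then exist automatically. They are still what we use to
define derivatives and the action of diffeomorphisms.

Theorem \ref{thclass} covers all eleven algebras of \cite{II}, Definition 16.3,
together with $\cg^e$. It makes no claim about the mixed quotients
$\ce_M[X]/(\cn[Y]\cap\ce_M[X])$ outside this list, or about the restricted classes
of test objects proposed in \cite{II}, section 18.

\end{document}
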